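\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\ddb}{\sqrt{-1}\partial\overline\partial}
\newcommand{\dbar}{\overline\partial}
\newcommand{\vol}{\operatorname{vol}}

\title[Normality of Gromov-Hausdorff limits]{A short proof of Liu's theorem on Gromov-Hausdorff limits of K\"ahler manifolds with bisectional curvature lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
G. Liu proved that a noncollapsed Gromov-Hausdorff limit of complete K\"ahler manifolds with bisectional curvature bounded below is a normal complex analytic space, whose holomorphic functions are the local limits of holomorphic functions. We give a short proof. It uses no geometric flow and none of the structure theory of Ricci limit spaces.
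\end{abstract}
\maketitle

\section{\bf{Introduction}}

A Gromov-Hausdorff limit of K\"ahler manifolds is a priori only a metric space, and one would like to know how much of the complex structure survives. Donaldson and Sun \cite{DS} answered this for polarized manifolds with bounded Ricci curvature. With Yau's uniformization conjecture in view, Liu \cite{L} treated unpolarized manifolds under the following curvature condition. Our purpose is to give a short proof of his theorem.

\begin{definition}
A K\"ahler manifold $M$ satisfies $BK\geq K$ if, for all $X,Y\in T^{1,0}M$ at the same point,
$$R(X,\overline X,Y,\overline Y)\geq K\big(|X|^2|Y|^2+|\langle X,\overline Y\rangle|^2\big).$$
\end{definition}

\begin{theorem}[Liu \cite{L}]\label{main}
Let $(M_i,p_i)$ be complete K\"ahler manifolds of complex dimension $n$, compact or not, with $BK\geq -1$ and $\vol B(p_i,1)\geq v>0$. If they converge to $(M_\infty,p_\infty)$ in the pointed Gromov-Hausdorff sense, then $M_\infty$ is homeomorphic to a normal complex analytic space.

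More precisely, after passing to a subsequence, the functions on $M_\infty$ which are locally limits of holomorphic functions on $M_i$ form a sheaf $\mathcal O$ such that $(M_\infty,\mathcal O)$ is a normal complex analytic space of dimension $n$.
\end{theorem}

\begin{remark}
The proof in \cite{L} uses the Cheeger-Colding and Cheeger-Colding-Tian theory, a tensor maximum principle for the heat flow, the three circle theorem, an induction over the singular strata, and holomorphic charts near codimension two singularities. Two later approaches prove more, by heavier means. For noncompact $M_i$, Lee and Tam \cite{LT} construct local K\"ahler-Ricci flows and show that $M_\infty$ is homeomorphic to a complex manifold; see also \cite{Lo}. In a recent preprint, Dai and Liu \cite{DL} obtain a normal complex structure from a Ricci lower bound and noncollapsing alone. They use the charts of Liu-Sz\'ekelyhidi \cite{LS1}, a procedure for lifting functions from tangent cones, resolution of singularities and multiplier ideals. We do not reprove these stronger results.
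\end{remark}

Our argument has three steps, and it never distinguishes between regular and singular points of the metric. First, on a ball whose volume grows almost like that of a cone, we approximate $\frac12r^2$ by a function $u$ with constant Laplacian. The form $\ddb u-\omega$ is harmonic and small in $L^2$, hence small pointwise. Second, we add up truncated logarithms of such functions over a geometric sequence of scales. This gives a weight with an arbitrarily steep well at any prescribed point, which is enough to separate points. No logarithmic pole is needed, and this removes the induction over strata. Third, $n$ generic limit functions present $M_\infty$ locally as a finite branched cover of a ball. The only set that must be cut off to prove normality is then the zero set of a holomorphic function, for which there is an explicit cut-off.

Several ingredients are borrowed. The integral estimates for $u$ are due to Cheeger and Colding \cite{CC}; we include their short derivation. Passing from a Poisson equation to the complex Hessian by the Bochner formula is the method of Mok, Siu and Yau \cite{MSY}. Approximations of $r^2$ serve as weights for the $\dbar$-equation in \cite{L}, and the Poisson approximation does so in \cite{LS2,DL}, where only integral control of its Hessian is available. Sums over scales are a familiar source of plurisubharmonic peak functions, see \cite{FS}, and our use of a large multiple of the weight follows H\"ormander's proof of the Oka-Weil theorem \cite{H}. Generic projections and limits of characteristic polynomials are classical tools \cite{Bi,Sh,GR}. Cutting off a function and correcting it on the approximating manifolds is the technique of \cite{DS} and \cite{L}, where it is applied along the metric singular set.

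Section 2 lists the results that we quote. The first two steps occupy sections 3 and 4. The branched cover is constructed in section 5, the extension theorem for it is proved in section 6, and section 7 deduces theorem \ref{main}.

Our conventions are as follows. $\Delta$ is the Riemannian Laplacian, and the K\"ahler form of $\mathbb C^n$ is $\ddb\frac12|z|^2$. Thus $\sqrt{-1}\partial u\wedge\dbar u\leq\frac12|\nabla u|^2\omega$ for real $u$. We write $B(x,r)$, $\overline B(x,r)$ and $S(x,r)$ for the sets where the distance to $x$ is $<r$, $\leq r$ and $=r$. The constants $C$ may vary, but never depend on $i$.

\section{Preliminary results}

Fix a metric on the disjoint union of $M_\infty$ and the $M_i$ which realizes the convergence. In the notation $y_i\to y$ it is understood that $y_i\in M_i$ and $y\in M_\infty$.

\begin{definition}
Let $V\subset M_\infty$ be open, and let $f_i$ be functions on open subsets of $M_i$. We write $f_i\to f$ on $V$ if, whenever $y_i\to y\in V$, the value $f_i(y_i)$ is defined for large $i$ and tends to $f(y)$. Let $\mathcal A(V)$ be the algebra of all such limits with $f_i$ holomorphic. Let $\mathcal O$ be the sheaf of functions which locally belong to $\mathcal A$.
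\end{definition}

This is locally uniform convergence to a continuous function. Note that it is required along the whole sequence.

The condition $BK\geq-K$, $K\geq0$, gives $Ric\geq-C(n)K$. By Bishop-Gromov comparison, balls of radius $t\leq 1$ at bounded distance from $p_i$ have volume between $C^{-1}t^{2n}$ and $Ct^{2n}$. A packing argument then shows that bounded subsets of $M_\infty$ have finite Hausdorff measure $\mathcal H^{2n}$. The comparison for areas of spheres shows that the functions $(y,t)\mapsto\vol B(y,t)$ are uniformly Lipschitz for bounded $t$. We pass once and for all to a subsequence along which they converge locally uniformly, to $\mathcal V(y,t)$ say. Bishop-Gromov monotonicity passes to the limit, so
\begin{equation}\label{density}
\lim_{t\to0}t^{-2n}\mathcal V(y,t)\ \text{ exists and lies in }(0,\infty)\text{ for every }y\in M_\infty.
\end{equation}

We need Buser's Poincar\'e inequality \cite{Bu} and the mean value inequality of Li and Schoen \cite{LiS}.

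\begin{theorem}\label{mv}
Let $M^n$ be a complete K\"ahler manifold with $BK\geq-1$, and let $B=B(x,r)$ with $r\leq 7$.
\begin{enumerate}
\item If $f\in W^{1,2}(B)$ has average $f_B$, then $\int_B|f-f_B|^2\leq C(n)r^2\int_B|\nabla f|^2$.
\item If $w\geq0$ is locally Lipschitz and $\Delta w\geq-aw$ weakly on $B$, where $a\geq 0$, then $w(x)\leq \frac{C(n,a)}{\vol B}\int_Bw$.
\end{enumerate}
\end{theorem}

Part (2) reduces to the case $a=0$ by considering $e^{\sqrt a\,t}w$ on $\mathbb R\times M$. By the Bochner formula, it applies to $w=|\nabla f|^2$ whenever $\Delta f$ is constant. Together with the Caccioppoli inequality, this gives for holomorphic $f$
\begin{equation}\label{grad}
|f(x)|^2+r^2|\nabla f(x)|^2\leq\frac{C(n)}{\vol B}\int_B|f|^2.
\end{equation}
Hence holomorphic functions on domains in $M_i$ with bounded $L^2$ norms are locally uniformly bounded and locally uniformly Lipschitz. In particular, sections of $\mathcal O$ are locally Lipschitz.

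By a Stein manifold we mean a complex manifold, possibly disconnected, with a smooth strictly plurisubharmonic exhaustion function. The next result is H\"ormander's estimate \cite{H}, \cite[Chapter VIII, \S6]{D}. The constant $\Lambda$ absorbs the Ricci curvature.

\begin{theorem}\label{hor}
There is $\Lambda=\Lambda(n)>0$ with the following property. Let $\Omega^n$ be a Stein manifold with a K\"ahler metric $\omega$, not necessarily complete, satisfying $BK\geq-1$. Let $\varphi$ be smooth with $\ddb\varphi\geq\Lambda\omega$. For every smooth $\dbar$-closed $(0,1)$-form $\alpha$ with $\int_\Omega|\alpha|^2e^{-\varphi}<\infty$, there is a smooth function $\xi$ with
$$\dbar\xi=\alpha,\qquad \int_\Omega|\xi|^2e^{-\varphi}\leq\int_\Omega|\alpha|^2e^{-\varphi}.$$
\end{theorem}

Finally we use these textbook facts, for which see \cite{C,GR}.

\begin{theorem}\label{cx}
\begin{enumerate}
\item A compact analytic subset of a Stein manifold is finite.
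\item Let $\pi$ be a proper holomorphic map with finite fibers from a nonempty complex $n$-manifold $W$ to a ball in $\mathbb C^n$. Then $\pi$ is a branched covering of finite degree. If $f$ is holomorphic on $W$, the polynomial $\prod_{z\in\pi^{-1}(w)}(T-f(z))$, formed with multiplicities, has coefficients holomorphic in $w$.
\item A reduced complex space $Y$ has a normalization $\hat Y\to Y$. This map is proper with finite fibers, and it is biholomorphic over the regular part of $Y$, whose preimage is dense.
\item On a normal complex space, a bounded holomorphic function on the complement of a nowhere dense analytic subset extends holomorphically.
\end{enumerate}
\end{theorem}

\section{Construction of plurisubharmonic functions on manifolds}

\begin{prop}\label{pot}
For every $\epsilon>0$ there is $\delta=\delta(n,\epsilon)>0$ with the following property. Let $(M^n,x)$ be a complete K\"ahler manifold with $BK\geq-\delta$ and
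\begin{equation}\label{cone}
\Big|\frac{\vol B(x,t)}{\vol B(x,1)}-t^{2n}\Big|\leq\delta\qquad(0\leq t\leq7).
\end{equation}
Then there is a smooth function $u$ on $B(x,2)$ with
$$0\leq u-\tfrac12d(x,\cdot)^2\leq\epsilon,\qquad|\nabla u|^2\leq2u,\qquad\ddb u\geq\omega.$$
\end{prop}

\begin{proof}
Write $B_t=B(x,t)$ and $\rho=\frac12d(x,\cdot)^2$, and divide the volume measure by $\vol B_1$. In this proof $C$ depends only on $n$, and $\Phi$ denotes nonnegative quantities which depend only on $n,\delta$ and tend to $0$ with $\delta$.

\emph{Step 1: the Poisson equation.} By Laplacian comparison there is a constant $c=2n+\Phi$ such that $\mu=c-\Delta\rho$ is a nonnegative measure on $B_8$. Testing with $(\frac{49}2-\rho)_+$ and using $|\nabla\rho|^2=2\rho$, we get
$$\mu(B_6)\leq\int_{B_7}\big(c(\tfrac{49}2-\rho)-2\rho\big)\leq\Phi.$$
Indeed, the integrand is radial, so by (\ref{cone}) the integral is within $\Phi$ of its value on $\mathbb C^n$ with $c=2n$, which is zero.

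By (\ref{cone}), $B_7\setminus B_6$ carries a definite fraction of the volume of $B_7$. So theorem \ref{mv}(1) gives $\|\zeta\|_2\leq C\|\nabla\zeta\|_2$ for $\zeta\in W^{1,2}_0(B_6)$. We can therefore solve $\Delta u=c$ on $B_6$ with $h=\rho-u\in W_0^{1,2}(B_6)$. For $\zeta\in W^{1,2}_0(B_6)$,
\begin{equation}\label{weak}
\int\langle\nabla h,\nabla\zeta\rangle=\int\big(\langle\nabla\rho,\nabla\zeta\rangle+c\zeta\big)\leq\min\big\{C\|\nabla\zeta\|_2,\ \Phi\|\zeta\|_\infty\big\}.
\end{equation}
The second bound follows by approximation, since the middle term equals $\int\zeta\,d\mu$ for Lipschitz $\zeta$ of compact support.

Taking $\zeta=h$ bounds $h$ in $W^{1,2}$. Theorem \ref{mv}(2) then gives $|\nabla u|\leq C$ on $B_5$, and hence $|h|\leq C_1(n)$ on $B_5$. Now take for $\zeta$ the truncation of $h$ at the levels $\pm C_1$. Then (\ref{weak}) gives $\|\nabla\zeta\|_2\leq\Phi$, and $\zeta=h$ on $B_5$. Therefore
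\begin{equation}\label{close}
\int_{B_5}\big(h^2+|\nabla h|^2\big)\leq\Phi,\qquad\sup_{B_4}|h|\leq\Phi,
\end{equation}
where the second estimate follows from the first, the gradient bound and volume comparison.

\emph{Step 2: the gradient and the Hessian.} Put $w=|\nabla u|^2-2u$. Since $|\nabla\rho|^2=2\rho$, (\ref{close}) gives $\int_{B_5}|w|\leq\Phi$. On $B_5$ the Bochner formula reads
\begin{equation}\label{boch}
\Delta w=2|\nabla^2u-g|^2+2(c-2n)+2Ric(\nabla u,\nabla u)\geq2|\nabla^2u-g|^2-C\delta.
\end{equation}
Theorem \ref{mv}(2), applied to $w_++\delta$, yields $w\leq\Phi$ on $B_4$.

Fix a smooth $\chi\geq 0$ with $\chi=1$ on $(-\infty,5]$ and $\chi=0$ on $[6,\infty)$. By (\ref{close}), the function $\chi(u)$ on $B_4$ has compact support and equals $1$ on $B_3$. Its Laplacian $c\chi'(u)+\chi''(u)|\nabla u|^2$ is bounded by $C$. Multiplying (\ref{boch}) by $\chi(u)$ and integrating by parts, we find
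\begin{equation}\label{hess}
\int_{B_3}|\nabla^2u-g|^2\leq C\int_{B_4}|w|+C\delta\leq\Phi.
\end{equation}

\emph{Step 3: the complex Hessian.} Let $\eta=\ddb u-\omega$, so that $|\eta|\leq C|\nabla^2u-g|$. The Hodge Laplacian commutes with $\partial\dbar$ and $\Delta u$ is constant, so $\eta$ is harmonic. At a given point, choose a unitary frame in which $\eta$ is diagonal with eigenvalues $\lambda_\alpha$. The Bochner formula for harmonic $(1,1)$-forms \cite{BG,MSY} gives
$$\tfrac12\Delta|\eta|^2=|\nabla\eta|^2+\sum_{\alpha,\beta}R_{\alpha\overline\alpha\beta\overline\beta}(\lambda_\alpha-\lambda_\beta)^2\geq-C|\eta|^2.$$
By (\ref{hess}) and theorem \ref{mv}(2), $|\eta|\leq\Phi$ on $B_2$.

We have shown that on $B_2$, for some $\kappa=\Phi$,
$$|u-\rho|\leq \kappa,\qquad|\nabla u|^2\leq2u+\kappa,\qquad\ddb u\geq(1-\kappa)\omega.$$
For a suitable $C$ and small $\delta$, the function $(1+2\kappa)u+C\kappa$ has the required properties.
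\end{proof}

\begin{remark}
Step 3 is the only place in the paper where the curvature hypothesis is used beyond the lower bound on the Ricci curvature.
\end{remark}

\begin{cor}\label{scales}
Let $y_i\to y$ and $\epsilon>0$. There is $r(y,\epsilon)\in(0,1)$ such that for each $0<s\leq r(y,\epsilon)$ and all large $i$, depending on $s$, there is a smooth function $u$ on $B(y_i,2s)$ with
$$0\leq u-\tfrac12d(y_i,\cdot)^2\leq\epsilon s^2,\qquad|\nabla u|^2\leq2u,\qquad\ddb u\geq\omega_i.$$
\end{cor}

\begin{proof}
By (\ref{density}), $\mathcal V(y,ts)/\mathcal V(y,s)\to t^{2n}$ as $s\to0$, uniformly for $0\leq t\leq7$. So for fixed small $s$ and large $i$, proposition \ref{pot} applies to $(M_i,s^{-2}g_i,y_i)$.
\end{proof}

We call $B(x,R)\subset M_\infty$ a \emph{Stein ball} if $R\leq r(x,\frac12)$. Given one, choose $x_i\to x$, let $u_i$ be the function of corollary \ref{scales} on $B(x_i,2R)$ with $\epsilon=\frac12$, and set $\Omega_i=\{u_i<R^2\}$. Then $B(x_i,R)\subset\Omega_i\subset B(x_i,\sqrt2R)$, and $\Omega_i$ is Stein, with exhaustion $-\log(R^2-u_i)$. On $\Omega_i$ we have
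\begin{equation}\label{ui}
0\leq u_i\leq1,\qquad|\nabla u_i|\leq2,\qquad\ddb u_i\geq\omega_i.
\end{equation}

\section{Separation of points}

The point of the next lemma is that the slope $L$ is arbitrary, while the bound on the complex Hessian does not depend on it.

\begin{lemma}\label{well}
There is an absolute constant $A$ with the following property. Let $y_i\to y$, let $r>0$ be sufficiently small depending on $y$, and let $L>0$. There are $\sigma=\sigma(r,L)\in(0,\frac r2)$ and, for large $i$, smooth functions $\psi_i$ on $M_i$, supported in $B(y_i,r)$ and bounded in $C^1$ independently of $i$, such that
$$\ddb\psi_i\geq-Ar^{-2}\omega_i,\qquad\psi_i\geq\psi_i(y_i)+L\sigma\ \text{ on }B(y_i,2\sigma)\setminus B(y_i,\sigma).$$
\end{lemma}

\begin{proof}
Fix a smooth function $\lambda$ on $\mathbb R$ with $0\leq\lambda'\leq1$, $\lambda(t)=t+1$ for $t\leq-2$, and $\lambda(t)=0$ for $t\geq0$. Set $A=2e^2\sup|\lambda''|$ and $b=\frac2{9A}$. Then fix $\tau>0$ so small that
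\begin{equation}\label{tau}
\tau\leq\min\{\tfrac1{10},\tfrac b2\},\qquad1+\log(2\tau^2)\leq-\tfrac5b.
\end{equation}
Let $r\leq r(y,\frac12\tau^2)$ and write $B_s=B(y_i,s)$.

We first work at one scale $s\leq r$. Take $u$ from corollary \ref{scales} and put $q=2s^{-2}u+\tau^2$. Then
$$\tau^2\leq q-s^{-2}d(y_i,\cdot)^2\leq2\tau^2,\qquad|\nabla q|^2\leq4s^{-2}(q-\tau^2),$$
and consequently
$$\ddb\log q\geq\Big(\frac2{s^2q}-\frac{2(q-\tau^2)}{s^2q^2}\Big)\omega_i=\frac{2\tau^2}{s^2q^2}\,\omega_i.$$
The function $\theta_s=\lambda(\log q)$ is supported in $B_s$, and we extend it by zero. We have
$$\ddb\theta_s=\lambda'\,\ddb\log q+\lambda''\,\sqrt{-1}\partial\log q\wedge\dbar\log q.$$
The first term is nonnegative. The second vanishes unless $q\geq e^{-2}$, so it is at least $-As^{-2}\omega_i$. On $B_{\tau s}$ we have $q\leq3\tau^2<e^{-2}$, so $\theta_s=1+\log q$ there. Hence
\begin{equation}\label{one}
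\ddb\theta_s\geq A\big(b(\tau s)^{-2}\mathbf 1_{B_{\tau s}}-s^{-2}\mathbf 1_{B_s}\big)\omega_i.
\end{equation}
From $q\geq2\tau\sqrt{q-\tau^2}$ and (\ref{tau}) we also get
\begin{equation}\label{two}
|\nabla\theta_s|\leq(\tau s)^{-1},\qquad\theta_s(y_i)\leq-\tfrac5b.
\end{equation}

Now let $r_j=\tau^jr$. For $N\geq1$ set
$$\psi_i=\sum_{j=0}^Nb^j\theta_{r_j},\qquad\sigma=r_N.$$
The inequalities (\ref{one}) telescope to $\ddb\psi_i\geq-Ar^{-2}\omega_i$. By (\ref{two}) and $\tau\leq\frac b2$, the sum of the terms with $j<N$ has gradient at most
$$\sum_{j<N}\frac{b^j}{r_{j+1}}\leq\frac{2b^{N-1}}\sigma.$$
So on $B_{2\sigma}$ this sum differs from its value at $y_i$ by at most $4b^{N-1}$. The term with $j=N$ vanishes outside $B_\sigma$ and is at most $-5b^{N-1}$ at $y_i$. Thus $\psi_i\geq\psi_i(y_i)+b^{N-1}$ on $B_{2\sigma}\setminus B_\sigma$. Since $b^{N-1}/\sigma\geq2^N/(br)$, it suffices to fix $N$ with $2^N\geq brL$. Only finitely many scales are involved, so $\psi_i$ is defined for large $i$ and is uniformly bounded in $C^1$.
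\end{proof}

\begin{prop}\label{sep}
Let $y\neq z$ be points of a Stein ball, and let $y_i\to y$, $z_i\to z$. For large $i$ there are holomorphic functions $f_i$ on $\Omega_i$ with
$$|f_i(y_i)-f_i(z_i)|\geq\tfrac12,\qquad\int_{\Omega_i}|f_i|^2\leq C.$$
\end{prop}

\begin{proof}
Choose $r$ so small that lemma \ref{well} applies at $y$ and at $z$, and that $B(y_i,r)$ and $B(z_i,r)$ are disjoint subsets of $\Omega_i$ for large $i$. Put $K=Ar^{-2}+\Lambda$ and $L=4K+2$. Let $\psi_i$ and $\psi_i'$ be the functions given by the lemma at the two points, and set
$$\varphi_i=Ku_i+\psi_i+\psi_i'.$$
By (\ref{ui}), $\ddb\varphi_i\geq\Lambda\omega_i$ on $\Omega_i$, and
$$\varphi_i\geq\varphi_i(y_i)+2\sigma\quad\text{on }B(y_i,2\sigma)\setminus B(y_i,\sigma).$$
The same holds with $z_i$ in place of $y_i$. By symmetry we may assume, for a given $i$, that $\varphi_i(z_i)\leq\varphi_i(y_i)$. Subtract a constant so that $\varphi_i(y_i)=0$. As the $\varphi_i$ are bounded in $C^1$, there is $\sigma'\in(0,\sigma)$, independent of $i$, such that $\varphi_i\leq\sigma$ on $E_i=B(y_i,\sigma')\cup B(z_i,\sigma')$.

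Take a smooth cut-off $\chi_i$ supported in $B(y_i,2\sigma)$, with $\chi_i=1$ on $B(y_i,\sigma)$ and $|\nabla\chi_i|\leq2/\sigma$. For $t\geq1$, theorem \ref{hor} gives $\xi_i$ with $\dbar\xi_i=\dbar\chi_i$ and
\begin{equation}\label{est}
e^{-t\sigma}\int_{E_i}|\xi_i|^2\leq\int_{\Omega_i}|\xi_i|^2e^{-t\varphi_i}\leq\int_{\Omega_i}|\dbar\chi_i|^2e^{-t\varphi_i}\leq Ce^{-2t\sigma},
\end{equation}
where $C$ does not depend on $t$. The function $\xi_i$ is holomorphic on $E_i$. By (\ref{grad}) we can fix $t$, independent of $i$, so large that $|\xi_i|\leq\frac14$ at $y_i$ and $z_i$. Take $f_i=\chi_i-\xi_i$. Its $L^2$ bound follows from (\ref{est}), because $t\varphi_i$ is uniformly bounded.
\end{proof}

\begin{cor}\label{sub}
After passing to a subsequence, $M_\infty$ is covered by Stein balls $B$ such that $\mathcal A(B)$ separates the points of $B$.
\end{cor}

\begin{proof}
Cover $M_\infty$ by countably many Stein balls $B$. For $y\neq z$ in $B$, the functions $f_i$ of proposition \ref{sep} are locally uniformly bounded and Lipschitz, by (\ref{grad}). So $(y,z)$ has a neighborhood in $B\times B$ in which every pair is separated by every subsequential limit of the $f_i$. Countably many such neighborhoods cover the complement of the diagonal. By the Arzel\`a-Ascoli theorem and a diagonal argument, the countably many corresponding sequences all converge along one subsequence.
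\end{proof}

From now on this subsequence is fixed, and with it the sheaf $\mathcal O$.

\section{Construction of branched coverings on the limit space}

Let $x\in M_\infty$ be arbitrary and $x_i\to x$. Fix a ball $B$ from corollary \ref{sub} which contains $x$, together with its $\Omega_i$ and $u_i$.

\begin{lemma}\label{proj}
There are $r>0$ with $\overline B(x,r)\subset B$ and a map $\pi\in\mathcal A(B)^n$ such that $\pi(x)=0$ and $|\pi|>1$ on $S(x,r)$.
\end{lemma}

\begin{proof}
Since $\mathcal H^{2n}(B)<\infty$, we can choose a small $r$ for which $S=S(x,r)$ has $\mathcal H^{2n}(S)=0$. As $S$ is compact and $\mathcal A(B)$ separates points, there is $F\in\mathcal A(B)^N$, for some $N$, which vanishes at $x$ and nowhere on $S$.

Suppose that an $n\times N$ matrix $Q$ satisfies $QF(y)=0$, where $y\in S$ and $F_j(y)\neq0$. Then the $j$-th column of $Q$ is a locally Lipschitz function of $y$ and the other columns. So all such $Q$ lie in $N$ locally Lipschitz images of subsets of $S\times\mathbb C^{n(N-1)}$. This product has $\mathcal H^{2nN}$-measure zero. Hence for almost every $Q\in\mathbb C^{nN}$ the map $QF$ has no zero on $S$. Let $\pi$ be a large multiple of such a map.
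\end{proof}

Fix holomorphic maps $\pi_i$ with $\pi_i\to\pi$ on $B$.

\begin{lemma}\label{poly}
Let $\overline B(y,t)\subset B$, and let $D'\subset\mathbb C^n$ be an open ball which contains $\pi(y)$ and whose closure misses $\pi(S(y,t))$. There is an integer $m$ with the following property. For every open $V\supset\overline B(y,t)$ and $f\in\mathcal A(V)$, there is a monic polynomial $P_f(w,T)$ in $T$, of degree between $1$ and $m$ and with bounded holomorphic coefficients on $D'$, such that
$$\{T:P_f(w,T)=0\}=f\big(B(y,t)\cap\pi^{-1}(w)\big)\qquad(w\in D').$$
In particular, $\pi(B(y,t))\supset D'$.
\end{lemma}

\begin{proof}
Let $y_i\to y$ and $W_i=B(y_i,t)\cap\pi_i^{-1}(D')$. For large $i$ we have $y_i\in W_i\subset\Omega_i$, and $\pi_i(S(y_i,t))$ misses $D'$. So $\pi_i:W_i\to D'$ is proper. By theorem \ref{cx}(1) and (2), it is a branched covering of some degree $m_i\geq 1$. By (\ref{grad}),
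$$m_i\vol(D')\leq\int_{W_i}|d\pi_i|^{2n}\leq C,$$
so the $m_i$ are bounded by some $m$.

Let $f_i\to f$ with $f_i$ holomorphic, and put
$$P_i(w,T)=\prod_{z\in W_i\cap\pi_i^{-1}(w)}(T-f_i(z)),$$
with multiplicities. The coefficients are holomorphic and uniformly bounded. Let $P_f$ be a subsequential limit of the $P_i$ with $m_i$ constant.

If $z\in B(y,t)$, $\pi(z)=w\in D'$ and $z_i\to z$, then $P_i(\pi_i(z_i),f_i(z_i))=0$ for large $i$, so $P_f(w,f(z))=0$. Conversely, a root of $P_f(w,\cdot)$ is a limit of roots $f_i(z_i)$ of $P_i(w,\cdot)$, where $z_i\in W_i\cap\pi_i^{-1}(w)$. A limit point $z$ of the $z_i$ lies in $\overline B(y,t)\cap\pi^{-1}(w)$, hence in $B(y,t)$, and the root equals $f(z)$.
\end{proof}

Let $D$ be the unit ball of $\mathbb C^n$ and $U=B(x,r)\cap\pi^{-1}(D)$. This is an open neighborhood of $x$. From now on $\pi$ denotes the restriction $\pi:U\to D$, which is proper by lemma \ref{proj}. Lemma \ref{poly} applies to $B(x,r)$ and $D$.

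\begin{prop}\label{cover}
The fibers of $\pi$ are finite. There are $k\geq1$, $f\in\mathcal A(B)$ and a bounded holomorphic function $H\not\equiv0$ on $D$ such that the following hold for $D^*=\{H\neq0\}$ and $U^*=\pi^{-1}(D^*)$.
\begin{enumerate}
\item $U^*$ is dense in $U$, the map $\pi:U^*\to D^*$ is a $k$-sheeted covering, and $f$ is injective on each of its fibers.
\item Sections of $\mathcal O$ are holomorphic on $U^*$, for the complex structure pulled back by $\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
Given a finite subset of $B$, some element of $\mathcal A(B)$ is injective on it. So by lemma \ref{poly} the fibers have at most $m$ points. It follows that for $y\in U$ and all small $t$ we have $\pi(y)\notin\pi(S(y,t))$. Lemma \ref{poly} then applies to $B(y,t)$ and a small ball $D'$ about $\pi(y)$. This shows that $\pi$ is open.

Let $k$ be the largest cardinality of a fiber, and choose $f\in\mathcal A(B)$ injective on one fiber with $k$ points. Let $p_j(w)$ be the sum of the $j$-th powers of the roots of $P_f(w,\cdot)$, with multiplicities. These are bounded holomorphic functions on $D$. Set
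$$H=\det(p_{a+b})_{0\leq a,b<k}.$$
Suppose $P_f(w,\cdot)$ has the distinct roots $T_1,\dots,T_l$, with multiplicities $n_1,\dots,n_l$. Then $l\leq k$, and $(p_{a+b}(w))=E\operatorname{diag}(n_j)E^{\top}$, where $E=(T_j^a)$ is the $k\times l$ Vandermonde matrix. So $H(w)\neq0$ exactly when $l=k$. Thus $H\not\equiv0$, and each fiber over $D^*$ consists of $k$ points separated by $f$.

Since $\pi$ is open and $D^*$ is dense, $U^*$ is dense. Take disjoint neighborhoods of the $k$ points of a fiber over $D^*$. By openness every nearby fiber meets each of them, and by the maximality of $k$ it does so exactly once and has no other points. This proves (1).

Let $G$ be a section of $\mathcal O$ near $y\in U^*$. Apply lemma \ref{poly} to $G$ on a small ball $B(y,t)$ on which $\pi$ is injective. For $z$ near $y$ we get $P_G(\pi(z),T)=(T-G(z))^l$, where $l=\deg P_G$. The coefficient of $T^{l-1}$ shows that $G$ is a holomorphic function of $\pi$. This proves (2).
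\end{proof}

\section{Extension of holomorphic functions on the limit space}

\begin{prop}\label{ext}
Let $V\subset U$ be open. Every bounded holomorphic function $G$ on $V\cap U^*$ extends to a section of $\mathcal O$ over $V$.
\end{prop}

\begin{proof}
As $U^*$ is dense, it suffices to extend $G$ near a given point $y\in V$. Since $\pi$ is proper with finite fibers, there is a ball $D''\subset D$ about $\pi(y)$ whose preimage is the disjoint union of two open sets, one of which contains $y$ and lies in $V$. Replacing $G$ by $0$ on the other, we may assume that $V=\pi^{-1}(D'')$. By proposition \ref{cover} and Lagrange interpolation,
$$G=\sum_{j<k}(a_j\circ\pi)f^j\quad\text{on }V\cap U^*,$$
with $a_j$ holomorphic on $D''\cap D^*$.

Let $D'\Subset D''$ be a ball of radius $t$ about $\pi(y)$, and put
$$W=\pi^{-1}(D'),\qquad U_i=B(x_i,r)\cap\pi_i^{-1}(D),\qquad W_i=U_i\cap\pi_i^{-1}(D').$$
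For large $i$ the map $\pi_i:U_i\to D$ is proper. Thus $W_i$ is Stein, with exhaustion $u_i-\log(t^2-|\pi_i-\pi(y)|^2)$. Choose holomorphic $f_i\to f$. The functions
$$G_i=\sum_{j<k}(a_j\circ\pi_i)f_i^j$$
are holomorphic on $U_i\cap\pi_i^{-1}(D''\cap D^*)$, and $G_i\to G$ on $V\cap U^*$.

Next we cut off the zeros of $H\circ\pi_i$. We may assume $|H|\leq e^{-1}$. Then $q_i=-\log|H\circ\pi_i|\geq1$ is superharmonic on $U_i$. Fix $\zeta\in C_c^\infty(D)$ equal to $1$ on $D'$, and let $\zeta_i=\zeta\circ\pi_i$. For a constant $a>1$, the function $q=\min(q_i,a)$ is locally Lipschitz and superharmonic. Testing with $\zeta_i^2/q$ gives
$$\int\zeta_i^2|\nabla\log q|^2\leq2\int\zeta_i\langle\nabla\zeta_i,\nabla\log q\rangle.$$
Using the Cauchy-Schwarz inequality and letting $a\to\infty$, we obtain
\begin{equation}\label{loglog}
\int_{W_i}|\nabla\log q_i|^2\leq4\int_{U_i}|\nabla\zeta_i|^2\leq C.
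\end{equation}
Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For $L\geq 1$ define
$$\beta_i=\chi(L^{-1}\log q_i)\quad\text{on }W_i.$$
This is smooth and vanishes where $|H\circ\pi_i|\leq\exp(-e^{2L})$. For fixed $L$, the supports of the $\beta_i$ accumulate only at points of $\pi^{-1}(\overline{D'}\cap D^*)\subset V\cap U^*$. Hence
$$|G_i|\leq\sup|G|+1\quad\text{on the support of }\beta_i$$
for all large $i$. We now take $L=L_i\to\infty$ so slowly that this bound still holds for all large $i$.

Apply theorem \ref{hor} on $W_i$, with the bounded weight $\Lambda u_i$, to the form $\dbar(\beta_iG_i)=G_i\dbar\beta_i$. By (\ref{loglog}) we get $\xi_i$ such that $F_i=\beta_iG_i-\xi_i$ is holomorphic on $W_i$ and
$$\int_{W_i}|\xi_i|^2\leq CL_i^{-2}\to0.$$
If $z_i\to z\in W\cap U^*$, then for large $i$ we have $\beta_i=1$ on a ball of fixed radius about $z_i$. There $\xi_i$ is holomorphic, so $\xi_i(z_i)\to0$ by (\ref{grad}). Thus $F_i\to G$ on $W\cap U^*$. The $F_i$ are bounded in $L^2(W_i)$, so by (\ref{grad}) they are uniformly Lipschitz near each point of $W$. As $W\cap U^*$ is dense, the whole sequence $F_i$ converges on $W$. Its limit belongs to $\mathcal A(W)$ and extends $G$.
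\end{proof}

\section{Completion of the proof of theorem \ref{main}}

The sheaf $\mathcal O$ is defined on all of $M_\infty$, and $x$ was arbitrary. It therefore suffices to show that $(U,\mathcal O)$ is isomorphic to a normal complex space of dimension $n$. Consider the reduced hypersurface
$$Y=\{(w,T)\in D\times\mathbb C:P_f(w,T)=0\}$$
and its normalization $\hat Y$. By lemma \ref{poly}, the continuous map $(\pi,f)$ sends $U$ onto $Y$. By proposition \ref{cover}, the part $Y^*$ of $Y$ over $D^*$ is locally a union of $k$ disjoint holomorphic graphs, $(\pi,f):U^*\to Y^*$ is biholomorphic, and $Y^*$ is dense in $Y$. So we may also regard $U^*$ as the part of $\hat Y$ over $D^*$.

Each of the spaces $Z=U$ and $Z=\hat Y$ now has the following properties.
\begin{itemize}
\item[(a)] $Z$ maps properly to $D$ with finite fibers, and the preimage $U^*$ of $D^*$ is dense.
\item[(b)] For open $V\subset Z$, bounded holomorphic functions on $V\cap U^*$ extend continuously to $V$.
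\item[(c)] The sections of the structure sheaf over $V$ are the continuous functions which are holomorphic on $V\cap U^*$.
\end{itemize}
For $U$ these follow from propositions \ref{cover} and \ref{ext}, and for $\hat Y$ from theorem \ref{cx}(3) and (4).

Let $Z$ be either space and $Z'$ the other. We claim that the identity of $U^*$ extends to a continuous map $Z\to Z'$. Let $y\in Z$ lie over $w\in D$. Let $e_1,\dots,e_l$ be the points of $Z'$ over $w$, and choose disjoint open neighborhoods $N_1,\dots,N_l$ of them. By properness, these cover the preimage in $Z'$ of some ball $D'$ about $w$. The function equal to $j$ on $N_j$ is bounded and holomorphic on the part of $U^*$ over $D'$. By (b) for $Z$, it has a limit at $y$. Hence the points of $U^*$ close to $y$ all lie in a single $N_j$. By properness again, they converge to $e_j$ in $Z'$ as they tend to $y$ in $Z$. So the identity of $U^*$ has a limit at every point of $Z$, which proves the claim.

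The two extensions $U\to\hat Y$ and $\hat Y\to U$ are inverse to each other, since $U^*$ is dense. By (c), they identify $\mathcal O|_U$ with the structure sheaf of $\hat Y$. Theorem \ref{main} follows. \qed

\begin{thebibliography}{99}
\bibitem{Bi} E. Bishop, \emph{Conditions for the analyticity of certain sets}, Michigan Math. J. 11 (1964), 289--304.
\bibitem{BG} R. L. Bishop and S. I. Goldberg, \emph{On the second cohomology group of a Kaehler manifold of positive curvature}, Proc. Amer. Math. Soc. 16 (1965), 119--122.
\bibitem{Bu} P. Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 213--230.
\bibitem{CC} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996), 189--237.
\bibitem{C} E. M. Chirka, \emph{Complex analytic sets}, Kluwer, 1989.
\bibitem{DL} J. Dai and G. Liu, \emph{Holomorphic functions, limits and deformation finiteness for noncollapsed K\"ahler manifolds}, arXiv:2612.26793.
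\bibitem{D} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, Institut Fourier, 2012.
\bibitem{DS} S. Donaldson and S. Sun, \emph{Gromov-Hausdorff limits of K\"ahler manifolds and algebraic geometry}, Acta Math. 213 (2014), 63--106.
\bibitem{FS} J. E. Forn\ae ss and N. Sibony, \emph{Construction of P.S.H. functions on weakly pseudoconvex domains}, Duke Math. J. 58 (1989), 633--655.
\bibitem{GR} H. Grauert and R. Remmert, \emph{Coherent analytic sheaves}, Springer, 1984.
\bibitem{H} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.
\bibitem{LT} M.-C. Lee and L.-F. Tam, \emph{K\"ahler manifolds with almost non-negative curvature}, arXiv:1910.02531.
\bibitem{LiS} P. Li and R. Schoen, \emph{$L^p$ and mean value properties of subharmonic functions on Riemannian manifolds}, Acta Math. 153 (1984), 279--301.
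\bibitem{L} G. Liu, \emph{Gromov-Hausdorff limits of K\"ahler manifolds with bisectional curvature lower bound I}, arXiv:1505.07521.
\bibitem{LS1} G. Liu and G. Sz\'ekelyhidi, \emph{Gromov-Hausdorff limits of K\"ahler manifolds with Ricci curvature bounded below}, arXiv:1804.08567.
\bibitem{LS2} G. Liu and G. Sz\'ekelyhidi, \emph{Gromov-Hausdorff limits of K\"ahler manifolds with Ricci curvature bounded below, II}, arXiv:1903.04390.
\bibitem{Lo} J. Lott, \emph{Comparison geometry of holomorphic bisectional curvature for K\"ahler manifolds and limit spaces}, Duke Math. J. 170 (2021), 3039--3071.
\bibitem{MSY} N. Mok, Y.-T. Siu and S.-T. Yau, \emph{The Poincar\'e-Lelong equation on complete K\"ahler manifolds}, Compositio Math. 44 (1981), 183--218.
\bibitem{Sh} B. Shiffman, \emph{On the removal of singularities of analytic sets}, Michigan Math. J. 15 (1968), 111--120.
\end{thebibliography}

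\end{document}
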